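\documentclass[reqno]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\mbbr}{\mathbb{R}}
\newcommand{\mbbt}{\mathbb{T}}
\newcommand{\mbbz}{\mathbb{Z}}
\newcommand{\mcld}{\mathcal{D}}
\newcommand{\mcll}{\mathcal{L}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\dif}{\mathrm{d}}

\title[Almost polynomial complexity of maximizing measures]{Almost polynomial complexity of maximizing measures for analytic circle expanding maps}
\author{Claude}
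\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note we bound the complexity of optimal orbits for every real analytic function over a real analytic circle expanding map. Unless the function is cohomologous to a constant, the supports of its maximizing measures carry at most $Cn^{C\alpha(n)^C}$ words of length $n$, where $\alpha$ is the inverse Ackermann function. The best previous bound was $e^{o(n)}$, from the zero entropy theorem of Gao and Shen. For linear maps the new bound holds in a Denjoy--Carleman class exactly when the class is quasi-analytic. As applications, we show that second derivatives of calibrated sub-actions have no Cantor part, and that the maximum ergodic average of a rational trigonometric polynomial is computable in almost polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous self-map of a compact metric space $X$ and let $f:X\to\mbbr$ be continuous. {\bf Ergodic optimization} studies the number
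\[
\beta(f):=\max_\mu\int_X f\,\dif\mu,
\]
where $\mu$ ranges over the $T$-invariant Borel probability measures, together with the {\bf maximizing measures}, which attain it. We refer to the surveys \cite{Jen06,Jen19,Boc18}. The main tool of the subject is a {\bf calibrated sub-action} of $f$, that is, a continuous solution $g$ of
\begin{equation}\label{eq:calib}
g(x)+\beta(f)=\max_{Ty=x}\big(f(y)+g(y)\big),\quad\forall\,x\in X.
\end{equation}
Solutions exist when $T$ is a circle expanding map and $f$ is Lipschitz \cite{Bou00,CLT01}. If $f$ is {\bf cohomologous to a constant}, i.e. $f=c+V\circ T-V$ with $V$ continuous, then all invariant measures are maximizing. Outside this case one expects maximizing measures of regular functions over chaotic systems to be very simple.

Most results of this kind concern either typical functions or special ones. For typical functions the maximizing measure is periodic: see Contreras \cite{Con16} for Lipschitz functions, and Gao, Shen and Zhang \cite{GSZ25} for smooth and analytic functions over analytic circle expanding maps. Among special functions, the translates of the cosine have Sturmian maximizing measures for the doubling map, by a theorem of Bousch \cite{Bou00}. Gao \cite{Gao21} extended this to a family of cosine-like functions, using the semiconvexity of calibrated sub-actions. A Sturmian measure carries at most $n+1$ words of length $n$. More generally, invariant sets contained in a flower have linear complexity \cite{Bro26}.

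For an arbitrary analytic function much less is known. The following theorem answered a question of Jenkinson \cite[Problem~3.12]{Jen06}.

\begin{thm*}[Gao and Shen \cite{GS22}]
Let $T$ be a real analytic expanding map of $\mbbt=\mbbr/\mbbz$ and let $f:\mbbt\to\mbbr$ be real analytic and not cohomologous to a constant. Then every maximizing measure of $f$ has zero entropy.
\end{thm*}

This bounds the number of words by $e^{o(n)}$, with no rate. The first half of this paper closes most of the gap between that bound and the Sturmian examples. Let $\alpha$ denote the inverse Ackermann function. We call a sequence $q(n)$ {\bf almost polynomial} if for some $C$,
\[
q(n)\le C\,n^{C\alpha(n)^C},\quad\forall\,n\ge1.
\]
The exponent grows more slowly than any iterated logarithm of $n$.

\begin{thmA}
Let $T$ be a real analytic expanding map of $\mbbt$ and let $f:\mbbt\to\mbbr$ be real analytic and not cohomologous to a constant. Then the number of cylinders of length $n$ that meet the support of some maximizing measure of $f$ is almost polynomial in $n$.
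\end{thmA}

The precise version, Theorem~\ref{thm:main}, also counts orbit segments that are optimal only up to an exponentially small error. One consequence is that zero entropy is far from sufficient for being a maximizing measure of an analytic function: a generic measure preserving transformation does not occur, even up to isomorphism (see \S~\ref{sse:statement}). The next result locates the regularity at which the phenomenon begins.

\begin{thmB}
Let $Tx=dx$ with $d\ge 2$. The conclusion of Theorem~A holds for every function in a quasi-analytic Denjoy--Carleman class that is not cohomologous to a constant. Every other Denjoy--Carleman class contains a function that is not cohomologous to a constant and has a maximizing measure of positive entropy.
\end{thmB}

The second half of the paper contains applications.

\begin{thmC}
Let $T$ and $f$ be as in Theorem~A.
\begin{itemize}
\item[(1)] Let $g$ be a calibrated sub-action of $f$. After removing an almost polynomial number of points from $\mbbt$, the derivative $g'$ is within $e^{-n}$ of an analytic function on each remaining arc. The singular part of the measure $g''$ is purely atomic.
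\item[(2)] There is a periodic orbit, of period almost polynomial in $n$, on which the average of $f$ is at least $\beta(f)-e^{-n}$.
\item[(3)] If $Tx=dx$ with $d\ge2$ and $f$ is a trigonometric polynomial with rational coefficients, then the real number $\beta(f)$ can be computed to within $2^{-n}$ in time almost polynomial in $n$.
\end{itemize}
\end{thmC}

Part (1) continues \cite[Theorem~A]{Gao21}, by which $g'$ has bounded variation for linear $T$. Piecewise analyticity of $g$ under additional hypotheses was studied in \cite{LOS12}. Part (2) may be compared with the theorem of Bressaud and Quas \cite{BQ07}, which gives a period $e^{o(n)}$ for Lipschitz functions. For computability of $\beta(f)$ in general settings, see Gayral and Hoyrup \cite{GH26}.

Here is the idea of the proof. A calibrated sub-action is the upper envelope of a family of smooth curves, one for each optimal backward orbit. Instead of counting words, we count the derivatives of these curves up to an error $\varepsilon$. By the transversality theorem of \cite{GS22}, two curves cross a bounded number of times. The theory of Davenport--Schinzel sequences then suggests that $N$ curves, spread over at most $N$ cylinders, give only slightly more than $N$ pieces. Applying $T^n$ blows each piece up to a whole curve and makes the error exponentially smaller. So $\log(1/\varepsilon)$ is multiplied by a definite factor while $N$ barely increases. The difficulty is that curves known only approximately may cross arbitrarily often. We overcome it by giving the curves random tolerances, an idea borrowed from the graph decompositions of Linial and Saks \cite{LS93} and of Miller, Peng and Xu \cite{MPX13}. The function $\alpha$ enters through the Davenport--Schinzel bound, and we have not been able to remove it.

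In \S~\ref{se:count} we prove the counting theorem for smooth pairs $(T,f)$ of finite type. It is stated in \S~\ref{sse:statement}, prepared in \S~\ref{sse:slopes} and \S~\ref{sse:DS}, and proved in \S~\ref{sse:proof}. In \S~\ref{se:type} we verify the finite type condition and deduce Theorems~A and~B. Theorem~C is proved in \S~\ref{se:appl}.

We use the following conventions.
\begin{itemize}
\item Functions on $\mbbt$ are also regarded as $1$-periodic functions on $\mbbr$.
\item $\|\cdot\|_I$ is the supremum norm on $I$. We write $\|\cdot\|:=\|\cdot\|_{[0,1]}$ and $\|u\|_{C^k}:=\max_{0\le j\le k}\|u^{(j)}\|$.
\item $C$ and $c$ are positive constants that may change from line to line. They never depend on $n$.
\item $\alpha\ge1$ is nondecreasing and satisfies $\alpha(2^n)\le\alpha(n)+C$. Hence almost polynomial sequences are closed under products and under linear changes of $n$.
\end{itemize}

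\section{Complexity of almost optimal orbits}\label{se:count}

In this section $f:\mbbt\to\mbbr$ is $C^\infty$, and $T:\mbbt\to\mbbt$ is a $C^\infty$ expanding map of degree $d$, $|d|\ge2$. Thus $|(T^n)'|\ge c\lambda^n$ for some $\lambda>1$. Put $\Lambda:=\max|T'|$.

After a rotation we may assume $T(0)=0$. Let $\widehat T$ be the lift with $\widehat T(0)=0$, and let $\mcld$ be the set of integers $i$ with $[i,i+1]\subset\widehat T[0,1]$. This is a complete set of residues modulo $d$. The inverse branches $\tau_i(x):=\widehat T^{-1}(x+i)$, $i\in\mcld$, map $[0,1]$ into itself. For $w\in\mcld^n$ put
\[
\tau_w:=\tau_{w_n}\circ\dots\circ\tau_{w_1},\qquad I_w:=\tau_w[0,1].
\]
The intervals $I_w$ are the {\bf cylinders} of length $n$. They have disjoint interiors, and the usual distortion estimates give, on $[0,1]$,
\begin{equation}\label{eq:distortion}
\Lambda^{-n}\le|I_w|\le C\lambda^{-n},\qquad |\tau_w'|\ge c|I_w|,\qquad|\tau_w^{(j)}|\le C_j|I_w|\quad(j\ge1).
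\end{equation}

Let $\Sigma:=\mcld^{\{1,2,\dots\}}$, with shift map $\sigma$. For $a\in\Sigma$ write $\tau_{a,n}:=\tau_{a_1\dots a_n}$, and define the {\bf slope function}
\[
h_a:=\sum_{n=1}^\infty(f\circ\tau_{a,n})'.
\]
These are the derivatives of the functions used in \cite{GS22}. By \eqref{eq:distortion}, $a\mapsto h_a$ is continuous from $\Sigma$ to $C^j[0,1]$ for every $j$. If $a$ and $b$ begin with the same word $w\in\mcld^n$, then
\begin{equation}\label{eq:scaling}
h_a-h_b=\tau_w'\cdot(h_{\sigma^na}-h_{\sigma^nb})\circ\tau_w.
\end{equation}

\subsection{Statement of results}\label{sse:statement}

\begin{defn}
The pair $(T,f)$ is of {\bf finite type} if, whenever $a_1\ne b_1$, the function $h_a-h_b$ has no zero of infinite order in $[0,1]$.
\end{defn}

Fix a calibrated sub-action $g$ of $f$, and put
\[
R:=\beta(f)+g\circ T-g-f\ge0,\qquad S_nR:=\sum_{j=0}^{n-1}R\circ T^j.
\]
The sum $S_nR$ measures how far an orbit segment is from being optimal. For $\eta\ge0$, let
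\[
p(n,\eta):=\#\{w\in\mcld^n:\ \min_{I_w}S_nR\le\eta\}.
\]

\begin{thm}\label{thm:main}
If $(T,f)$ is of finite type, then $n\mapsto p(n,e^{-\delta n})$ is almost polynomial for every $\delta>0$.
\end{thm}

Let $\Omega:=\{x\in\mbbt:R(T^jx)=0\text{ for all }j\ge0\}$. A maximizing measure $\mu$ has $\int R\,\dif\mu=0$, so it is supported in $\Omega$. At most $p(n,0)$ cylinders of length $n$ meet $\Omega$. This gives the following.

\begin{cor}\label{cor:supp}
If $(T,f)$ is of finite type, then the number of cylinders of length $n$ that meet the support of some maximizing measure is almost polynomial.
\end{cor}

\begin{rmk}
The cylinders generate. So Corollary~\ref{cor:supp} shows that the natural extension of an ergodic maximizing measure has zero upper slow entropy, in the sense of \cite{KT97}, at the scale $\exp(t\log^2n)$. Adams \cite[Theorem~1]{Ada20} proved that at any given subexponential scale, a generic invertible measure preserving transformation has infinite upper slow entropy. Hence a generic transformation, although it has zero entropy, is isomorphic to none of these natural extensions.
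\end{rmk}

Theorem~\ref{thm:main} will follow from a bound on slope functions. For $\eta\ge0$, let $\Sigma_\eta$ be the set of $a\in\Sigma$ for which some $x\in[0,1]$ satisfies
\begin{equation}\label{eq:defect}
\sum_{n=1}^\infty R(\tau_{a,n}x)\le\eta.
\end{equation}
Let $N_\eta(\varepsilon)$ be the least size of a set of slope functions that contains, for each $a\in\Sigma_\eta$, a function $h$ with $\|h_a-h\|\le\varepsilon$.

\begin{prop}\label{prop:net}
If $(T,f)$ is of finite type, there are $L\ge1$, $B>0$ and an almost polynomial sequence $q$ such that
\[
p(n,\eta)\le N_\eta(e^{-Ln})\le q(n),\quad\forall\,n\ge1,\ 0\le\eta\le e^{-Bn}.
\]
\end{prop}

\subsection{Slope functions}\label{sse:slopes}

Almost optimal backward orbits give curves that almost support the graph of $g$.

\begin{lem}\label{lem:support}
For every $x\in[0,1]$ there is $a\in\Sigma$ such that \eqref{eq:defect} holds with $\eta=0$. Moreover, \eqref{eq:defect} implies
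\begin{equation}\label{eq:support}
g(z)\ge g(x)+\int_x^zh_a-\eta,\quad\forall\,z\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:calib}, each $x$ has a preimage $\tau_ix$ at which $R=0$. Repeating this gives the first assertion. For the second, the definition of $R$ gives
\[
g(z)=g(\tau_{a,n}z)+\sum_{j=1}^n\big(f-\beta(f)+R\big)(\tau_{a,j}z).
\]
Subtract the same identity at $x$, use $R\ge0$, and let $n\to\infty$.
\end{proof}

\begin{defn}
A continuous function $u$ on $[0,1]$ is {\bf $K$-tame} if $[0,1]$ can be divided into at most $K$ closed intervals, on each of which either $u$ is monotone or $\max|u|\le2\min|u|$.
\end{defn}

For $x\le y\le z$ in one of these intervals we have, in both cases,
\begin{equation}\label{eq:tame}
|u(y)|\le2\max\{|u(x)|,|u(z)|\}.
\end{equation}

\begin{lem}\label{lem:slopes}
If $(T,f)$ is of finite type, there are integers $k,K\ge1$ and $c>0$ such that for all $a,b\in\Sigma$:
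\begin{itemize}
\item[(i)] $\|h_a-h_b\|\ge c\Lambda^{-kn}$ whenever $a_1\dots a_n\ne b_1\dots b_n$;
\item[(ii)] $h_a-h_b$ is $K$-tame.
\end{itemize}
\end{lem}

\begin{proof}
The set of $(a,b,x)\in\Sigma^2\times[0,1]$ with $a_1\ne b_1$ is compact. So there is $k\ge1$ such that, with $Ju(x):=\max_{0\le j<k}|u^{(j)}(x)|$, we have $J(h_a-h_b)(x)\ge c$ on this set.

Now let $a\ne b$ and $u:=h_a-h_b$. Let $w$ be the longest common initial word, possibly empty, and let $m$ be its length. Write $I_w=[y_0,y_0+r]$ and $\tau_w=y_0+r\psi$. By \eqref{eq:distortion}, $\psi$ and $\psi^{-1}$ are diffeomorphisms of $[0,1]$ with uniformly bounded $C^{k+1}$ norms. The function
\[
v(y):=(h_{\sigma^ma}-h_{\sigma^mb})(y_0+ry)
\]
satisfies $Jv\ge cr^{k-1}$ and $\|v^{(k)}\|\le Cr^k$. By Taylor's formula, $\|v\|_{C^k}\le CJv(y)$ for every $y\in[0,1]$. By \eqref{eq:scaling}, $u=r\psi'\cdot v\circ\psi$. The operator $v\mapsto\psi'\cdot v\circ\psi$ and its inverse are uniformly bounded, both on $C^k$ and on $(k-1)$-jets. So there is $A\ge1$, independent of $a$ and $b$, with
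\begin{equation}\label{eq:jet}
Ju(x)\ge cr^k\quad\text{and}\quad\|u\|_{C^k}\le A\cdot Ju(x),\quad\forall\,x\in[0,1].
\end{equation}

By \eqref{eq:jet} and interpolation, $\|u\|_{C^k}\le A\|u\|_{C^{k-1}}\le\frac12\|u\|_{C^k}+C\|u\|$. Hence $\|u\|\ge cr^k\ge c\Lambda^{-km}$, which proves (i).

For (ii), rescale so that $\|u\|_{C^k}=1$, and divide $[0,1]$ into $\lceil3A\rceil$ equal intervals. For each of them there is $j<k$ with $|u^{(j)}|\ge1/A$ at the left endpoint, and $u^{(j)}$ varies by at most $1/(3A)$ on it. So $0<\max|u^{(j)}|\le2\min|u^{(j)}|$ there. If $j=0$, the interval is as required. If $j\ge1$, then by Rolle's theorem $u'$ has at most $j-1$ zeros in it, and they cut it into intervals of monotonicity.
\end{proof}

\subsection{An approximate Davenport--Schinzel bound}\label{sse:DS}

Let $\DS_s(N)$ be the greatest length of a sequence on $N$ symbols in which adjacent terms differ and no two symbols form an alternating subsequence $i,j,i,j,\dots$ of length $s+2$. Such sequences were introduced in \cite{DS65}. We use the following consequence of the bounds of Agarwal, Sharir and Shor \cite{ASS89} (see also \cite{Niv10,Pet15}): for each fixed $s$,
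\begin{equation}\label{eq:DS}
\DS_s(N)\le N\exp\big(C_s\,\alpha(N)^s\big),\quad\forall\,N\ge1.
\end{equation}
This controls the upper envelope of $N$ curves that cross pairwise at most $s$ times. The next lemma is a substitute for the case where only the derivatives of the curves are known, and only up to an error. It involves no dynamics.

\begin{lem}\label{lem:DS}
Let $\varepsilon,\rho>0$ and $\kappa\ge1$. Let $g,h_1,\dots,h_N$ be continuous functions on $[0,1]$ such that all $h_i-h_j$ are $K$-tame. Let $I_1,\dots,I_M\subset[0,1]$ be closed intervals with disjoint interiors and lengths at least $\rho$. For each $m$, let $E_m$ be a finite set of pairs $(h,x)\in C[0,1]\times I_m$. Assume that:
\begin{itemize}
\item[(D1)] each pair satisfies $g(z)\ge g(x)+\int_x^zh-\varepsilon\rho$ for all $z\in[0,1]$;
\item[(D2)] each pair satisfies $\|h-h_i\|\le\varepsilon$ for some $i$;
\item[(D3)] distinct pairs $(h,x),(\tilde h,\tilde x)\in E_m$ satisfy $\|h-\tilde h\|_{I_m}>40N^{1/\kappa}\varepsilon$.
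\end{itemize}
Then
\[
\sum_{m=1}^M\#E_m\le2\cdot10^\kappa\big(\DS_{40K}(N)+M\big).
\]
\end{lem}

\begin{proof}
Number the intervals from left to right, and treat the sets $E_m$ as disjoint. For $P=(h,x)\in E_m$, let $\delta_i(P)$ be the least $\delta\ge0$ such that $\|h-h_i\|_{I_m}\le\delta$ and
\begin{equation}\label{eq:delta}
g(z)\ge g(x)+\int_x^zh_i-\delta\,(|z-x|+\rho),\quad\forall\,z\in[0,1].
\end{equation}
By (D1) and (D2), $\min_i\delta_i(P)\le\varepsilon$.

{\bf Random labels.} Let $\xi_1,\dots,\xi_N$ be independent random variables with $\mathbb P(\xi_i>y)=y^{-\kappa}$ for $y\ge1$. They are almost surely distinct. Put $\varepsilon_i:=\xi_i\varepsilon$. Call $i$ a \emph{candidate} for $P$ if $\delta_i(P)\le10\varepsilon_i$. Every $P$ has a candidate. The \emph{label} of $P$ is the candidate $i$ with the largest $\xi_i$, and $P$ is \emph{good} if its label satisfies $\delta_i(P)\le\varepsilon_i$.

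Fix $P$ and $i$, and condition on all $\xi_j$ with $j\ne i$. Let $y$ be the maximum of $1$, of $\delta_i(P)/(10\varepsilon)$, and of the values $\xi_j$ for candidates $j\ne i$. Up to a null set, $P$ has label $i$ exactly when $\xi_i>y$. If $\xi_i>10y$, then $P$ has label $i$ and is good. Since $\mathbb P(\xi_i>10y)=10^{-\kappa}\,\mathbb P(\xi_i>y)$, integrating and summing over $i$ shows that $P$ is good with probability at least $10^{-\kappa}$.

The event $\max_i\xi_i>10(2N)^{1/\kappa}$ has probability at most $\frac1210^{-\kappa}$. By taking expectations, we can therefore fix distinct values of the $\xi_i$ such that $\varepsilon_i\le20N^{1/\kappa}\varepsilon$ for all $i$, and at least $\frac1210^{-\kappa}\sum_m\#E_m$ pairs are good.

List the labels of the good pairs: first those of $E_1$ in any order, then those of $E_2$, and so on. Two good pairs in $E_m$ with the same label $i$ would have functions within $2\varepsilon_i$ of each other on $I_m$, contrary to (D3). So the labels coming from one $E_m$ are distinct. In particular, deleting fewer than $M$ terms makes all adjacent terms different. It remains to show that the list has no alternating subsequence of length $40K$.

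{\bf No long alternation.} Suppose that there is one, formed by labels $i$ and $j$ with $\varepsilon_j<\varepsilon_i$. Put $u:=h_j-h_i$. Each $E_m$ contributes at most two terms, so any six consecutive terms involve at least three intervals $I_m$. Keep every fifth term. The $8K$ remaining terms still alternate, their points increase, and a whole interval $I_m$ lies between any two consecutive points.

One of the intervals in the definition of tameness of $u$ contains eight consecutive points. Among them we find good pairs $P_1,\dots,P_7$ with labels $i,j,i,j,i,j,i$ and points $x_1<\dots<x_7$. They satisfy $x_{t+1}-x_t\ge\rho$, and the interval $I_m$ of $P_4$ lies in $[x_3,x_5]$.

Add \eqref{eq:delta} for $P_1$ at $z=x_2$ and for $P_2$ at $z=x_1$, each with its own label. Do the same for $P_2$ and $P_3$. This gives
\[
\int_{x_1}^{x_2}u\ge-4\varepsilon_i(x_2-x_1),\qquad\int_{x_2}^{x_3}u\le4\varepsilon_i(x_3-x_2).
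\]
Since $u$ is continuous, $|u|\le4\varepsilon_i$ at some point of $[x_1,x_3]$. The same holds at some point of $[x_5,x_7]$. By \eqref{eq:tame},
\[
|u|\le8\varepsilon_i\quad\text{on }[x_3,x_5].
\]
Write $P_4=(h,x_4)$. Since $\delta_j(P_4)\le\varepsilon_i$, we get $\|h-h_i\|_{I_m}\le9\varepsilon_i$ and
\[
g(z)\ge g(x_4)+\int_{x_4}^zh_i-9\varepsilon_i(|z-x_4|+\rho),\quad\forall\,z\in[x_3,x_5].
\]
For $z>x_5$, add this inequality at $x_5$ to \eqref{eq:delta} for $P_5$ at $z$. For $z<x_3$, use $P_3$ in the same way. In both cases the same inequality follows with $10$ in place of $9$. Thus $\delta_i(P_4)\le10\varepsilon_i$, so $i$ is a candidate for $P_4$. But $P_4$ has label $j$ and $\xi_j<\xi_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sse:proof}

\begin{proof}[Proof of Proposition~\ref{prop:net}]
Take $k,K,c$ from Lemma~\ref{lem:slopes}. Choose $L\ge1$ with $2e^{-Ln}<c\Lambda^{-kn}$ for all $n\ge1$. Put
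\[
B:=L+\log\Lambda,\qquad\nu(n):=N_\eta(e^{-Ln}).
\]
No constant below depends on $\eta$.

Let $W_n$ be the set of initial words of length $n$ of sequences in $\Sigma_\eta$. If $S_nR(\tau_wx)\le\eta$, then Lemma~\ref{lem:support}, applied at $\tau_wx$, extends $w$ to a sequence in $\Sigma_\eta$. Together with Lemma~\ref{lem:slopes}\,(i), this gives
\begin{equation}\label{eq:words}
p(n,\eta)\le\#W_n\le\nu(n).
\end{equation}
By \eqref{eq:scaling}, the first $m$ letters of $a$ determine $h_a$ up to $C\lambda^{-m}$. Hence $\nu(n)\le e^{Hn}$ for some constant $H$. Fix $\kappa\ge1$ with $e^{H/\kappa}\le\lambda^{1/4}$.

{\bf One step.} Suppose that $\eta\le e^{-Bn}$. We apply Lemma~\ref{lem:DS} with $\varepsilon=e^{-Ln}$, $\rho=\Lambda^{-n}$, $N=\nu(n)$, a set of slope functions realizing $\nu(n)$, and the intervals $I_w$, $w\in W_n$.

For each $a\in\Sigma_\eta$ fix a point $x_a$ as in \eqref{eq:defect}. If $a$ begins with $w\in W_n$, then $\sigma^na$ and $\tau_wx_a\in I_w$ also satisfy \eqref{eq:defect}. Since $\eta\le\varepsilon\rho$, the pair $(h_{\sigma^na},\tau_wx_a)$ satisfies (D1), and it satisfies (D2) since $\sigma^na\in\Sigma_\eta$. For each $w$, let $E_w$ be a maximal set of these pairs satisfying (D3). It is finite by (D2). By Lemma~\ref{lem:DS}, \eqref{eq:DS}, \eqref{eq:words} and $\nu(n)\le e^{Hn}$,
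\[
\sum_{w\in W_n}\#E_w\le\nu(n)\exp\big(C\alpha(n)^{40K}\big).
\]

For each selected pair, fix a sequence $b\in\Sigma_\eta$ from which it comes. Let $a\in\Sigma_\eta$ begin with $w$. By maximality of $E_w$, one of these $b$ begins with $w$ and satisfies
\[
\|h_{\sigma^na}-h_{\sigma^nb}\|_{I_w}\le40N^{1/\kappa}\varepsilon\le40\lambda^{n/4}e^{-Ln}.
\]
By \eqref{eq:scaling} and \eqref{eq:distortion},
\[
\|h_a-h_b\|\le C\lambda^{-3n/4}e^{-Ln}\le\lambda^{-n/2}e^{-Ln},
\]
provided $n$ is at least some constant $n_0$. With $\gamma:=(\log\lambda)/(2L)$, we have shown that
\begin{equation}\label{eq:step}
\nu\big(\lfloor(1+\gamma)n\rfloor\big)\le\nu(n)\exp\big(C\alpha(n)^{40K}\big)\quad\text{if }n\ge n_0\text{ and }\eta\le e^{-Bn}.
\end{equation}

{\bf Iteration.} Increase $n_0$ so that $\gamma n_0\ge2$, and put $n_{j+1}:=\lfloor(1+\gamma)n_j\rfloor\ge(1+\gamma/2)n_j$. Given $n$ and $\eta\le e^{-Bn}$, let $r$ be the least index with $n_r\ge n$. Then $r\le C\log n$, and \eqref{eq:step} applies to $n_0,\dots,n_{r-1}$, which are less than $n$. Therefore
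\[
\nu(n)\le\nu(n_r)\le e^{Hn_0}\exp\big(C\alpha(n)^{40K}\log n\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta\le B$ and that $n$ is large. Put $m:=\lfloor\delta n/B\rfloor$. Since $R\ge0$, every subword of length $m$ of a word counted by $p(n,e^{-\delta n})$ is counted by $p(m,e^{-Bm})$. A word of length $n$ is determined by $\lceil n/m\rceil\le2B/\delta+1$ subwords of length $m$ at fixed positions. So $p(n,e^{-\delta n})\le q(m)^{2B/\delta+1}$ by Proposition~\ref{prop:net}.
\end{proof}

\section{Analytic and quasi-analytic functions}\label{se:type}

\subsection{The transversality theorem of Gao and Shen}

The series defining $h_a$ converges on all of $\mbbr$. For orientation preserving $T$, the following lemma is contained in the transversality theorem of \cite{GS22}. We include a proof that covers both orientations. Like theirs, it uses Fourier analysis after conjugating to the linear map.

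\begin{lem}\label{lem:GS}
Let $T$ and $f$ be as in \S~\ref{se:count}. If $h_a\equiv h_b$ on $\mbbr$ for some $a,b$ with $a_1\ne b_1$, then $f$ is cohomologous to a constant.
\end{lem}

\begin{proof}
There is an increasing homeomorphism $\phi$ of $\mbbr$ with $\phi(t+1)=\phi(t)+1$ and $\widehat T(\phi(t))=\phi(dt)$ \cite{Shu69}. It maps $|d|$-adic intervals onto cylinders, so $F:=f\circ\phi$ is H\"older continuous. Put $A_j:=\sum_{l=1}^ja_ld^{l-1}$. Then
\[
H_a(t):=\int_{\phi(t)}^{\phi(t+1)}h_a=\sum_{j=1}^\infty\Big[F\Big(\frac{t+1+A_j}{d^j}\Big)-F\Big(\frac{t+A_j}{d^j}\Big)\Big],
\]
and the series converges uniformly on $\mbbr$. Define $B_j$ and $H_b$ from $b$ in the same way.

Write $\mathbf e(t):=e^{2\pi it}$. Let $\theta=m/d^n$, where $n\ge1$ and $d\nmid m$. The $j$-th term has period $d^j$, so it contains the frequency $\theta$ only if $j\ge n$. In that case $A_j\equiv A_n \pmod{d^n}$. Therefore
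\[
\lim_{\ell\to\infty}\frac1\ell\int_0^\ell H_a(t)\,\mathbf e(-\theta t)\,\dif t=(\mathbf e(\theta)-1)\,\mathbf e(\theta A_n)\,c_m,\qquad c_m:=\sum_{j=0}^\infty\widehat F(md^j).
\]
Since $H_a=H_b$ and $\mathbf e(\theta)\ne1$, either $c_m=0$ or $d^n\mid m(A_n-B_n)$ for all $n$. Some prime power dividing $d$ does not divide $a_1-b_1$, and so it divides none of the numbers $A_n-B_n$. This rules out the second alternative. Thus $c_m=0$ whenever $d\nmid m$.

Let $(\mathcal PG)(t):=|d|^{-1}\sum_{i\in\mcld}G((t+i)/d)$. Since $F$ is H\"older continuous, $U:=\sum_{j\ge1}\mathcal P^j(F-\widehat F(0))$ converges uniformly. We have $\widehat U(m)=\sum_{j\ge1}\widehat F(md^j)$ for $m\ne0$. The $m$-th Fourier coefficient of $F(t)-\widehat F(0)+U(t)-U(dt)$ is therefore $c_m$ if $d\nmid m$, and $0$ if $d\mid m$. So this function vanishes, and $f=\widehat F(0)+V\circ T-V$ with $V=U\circ\phi^{-1}$.
\end{proof}

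\subsection{Proofs of Theorems A and B}

\begin{prop}\label{prop:analytic}
If $T$ and $f$ are real analytic and $f$ is not cohomologous to a constant, then $(T,f)$ is of finite type.
\end{prop}

\begin{proof}
The maps $\tau_{a,n}$ extend holomorphically to a common strip around $\mbbr$, with derivatives exponentially small in $n$. So each $h_a$ is real analytic on $\mbbr$. If $h_a-h_b$ had a zero of infinite order with $a_1\ne b_1$, it would vanish identically, contrary to Lemma~\ref{lem:GS}.
\end{proof}

Theorem~A follows from Proposition~\ref{prop:analytic} and Corollary~\ref{cor:supp}.

Let $(M_j)_{j\ge0}$ be a positive log-convex sequence. Its {\bf Denjoy--Carleman class} consists of the smooth functions $f$ with $|f^{(j)}|\le A^{j+1}M_j$ for some $A$ and all $j\ge0$. The class is {\bf quasi-analytic} if $\sum_jM_{j-1}/M_j=\infty$. In that case, by the Denjoy--Carleman theorem, a function of the class on an interval vanishes identically if it has a zero of infinite order. In the opposite case the class contains nonzero nonnegative functions with arbitrarily small support. See \cite[\S~1.3]{Hor90}.

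\begin{proof}[Proof of Theorem~B]
Suppose that the class is quasi-analytic, that $a_1\ne b_1$, and that $h_a-h_b$ has a zero of infinite order at $x_0$. Put $W(x):=\int_{x_0}^x(h_a-h_b)$. Each $\tau_{a,n}$ is affine with slope $d^{-n}$, so for $j\ge1$,
\[
|W^{(j)}|\le2\sum_{n\ge1}d^{-nj}A^{j+1}M_j\le2A^{j+1}M_j.
\]
Thus $W$ belongs to the class on every compact interval, and $W\equiv0$. By Lemma~\ref{lem:GS}, $f$ is cohomologous to a constant. In all other cases $(T,f)$ is of finite type, and Corollary~\ref{cor:supp} applies.

If the class is not quasi-analytic, take in it a nonzero $f\le0$ supported in the interior of $I_{00}$. Then $f$ vanishes along every orbit coded by a sequence that avoids the word $00$. These orbits carry a measure of positive entropy, which is maximizing. Lebesgue measure is not maximizing, so $f$ is not cohomologous to a constant.
\end{proof}

\section{Applications}\label{se:appl}

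In this section $(T,f)$ is of finite type. By Proposition~\ref{prop:analytic}, Theorems~\ref{thm:reg} and~\ref{thm:beta} below imply Theorem~C.

\subsection{Regularity of calibrated sub-actions}

For each $x\in[0,1]$, choose $a(x)\in\Sigma_0$ by Lemma~\ref{lem:support}, so that \eqref{eq:support} holds with $\eta=0$. The slope functions are bounded in $C^1$. Hence $g$ is Lipschitz, and $g(x)+Cx^2$ is convex on $[0,1]$, which is the semiconvexity observed in \cite{Gao21}. In particular, the one-sided derivatives $g'_\pm$ exist, and $g''$ is a measure whose singular part is nonnegative. Also $g'(x)=h_{a(x)}(x)$ at each $x\in(0,1)$ where $g$ is differentiable.

\begin{thm}\label{thm:reg}
There is an almost polynomial sequence $Q$ with the following property. For each $n$, the interval $[0,1]$ is, up to a finite set, a disjoint union of at most $Q(n)$ open intervals, on each of which $|g'_\pm-h|\le e^{-n}$ for a single slope function $h$. Moreover, the singular part of $g''$ is purely atomic.
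\end{thm}

\begin{proof}
Put $\varepsilon:=e^{-n}/5$. By Proposition~\ref{prop:net} there are $N\le q(n+2)$ slope functions $h_1,\dots,h_N$ and labels $i(x)$ with $\|h_{a(x)}-h_{i(x)}\|\le\varepsilon$. By tameness, we can cut $[0,1]$ into at most $3KN^2$ open intervals $J$ such that each difference $h_j-h_i$ satisfies either $|h_j-h_i|\le4\varepsilon$ throughout $J$, or $|h_j-h_i|>2\varepsilon$ throughout $J$.

Let $x<y$ lie in $J$. Adding \eqref{eq:support} at $x$ and at $y$ gives $\int_x^y(h_{a(y)}-h_{a(x)})\ge0$. So $h_{i(y)}-h_{i(x)}$ cannot be less than $-2\varepsilon$ throughout $J$, and hence
\begin{equation}\label{eq:order}
h_{i(y)}\ge h_{i(x)}-4\varepsilon\quad\text{on }J.
\end{equation}
Cut $J$ further at the infimum and supremum of each nonempty set $\{x\in J:i(x)=i\}$. This gives at most $3KN^2(2N+1)$ open intervals $I$ in all, an almost polynomial number. Choose a label $i$ occurring in $I$. Every $y\in I$ lies between two points of $J$ with label $i$. By \eqref{eq:order},
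\begin{equation}\label{eq:close}
\|h_{a(y)}-h_i\|_I\le5\varepsilon=e^{-n},\quad\forall\,y\in I.
\end{equation}
Since $g'_\pm$ are one-sided limits of $g'$, the first assertion follows.

The slope functions are bounded in $C^2$. By \eqref{eq:close} and interpolation,
\[
\|h_{a(y)}'-h_i'\|_I\le\gamma_I:=C\big(e^{-n}/|I|+e^{-n/2}\big),\quad\forall\,y\in I.
\]
By \eqref{eq:support}, the function $G(z):=g(z)-\int_0^zh_i+\frac12\gamma_Iz^2$ then has a supporting line on $I$ at every point of $I$. So $G''$ is a positive measure on $I$. Its mass is at most $2e^{-n}+\gamma_I|I|$, and it has the same singular part as $g''$. Summing over $I$, the nonatomic singular part of $g''$ has mass at most $C(Q(n)e^{-n}+e^{-n/2})$. This tends to $0$ as $n\to\infty$.
\end{proof}

\subsection{Approximating and computing the maximum}

\begin{thm}\label{thm:beta}
For each $n$ there is a periodic orbit, of period almost polynomial in $n$, on which the average of $f$ is at least $\beta(f)-e^{-n}$. If $Tx=dx$ with $d\ge2$ and $f$ is a trigonometric polynomial with rational coefficients, then there is an algorithm, depending on $f$, that computes $\beta(f)$ to within $2^{-n}$ in almost polynomial time.
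\end{thm}

\begin{proof}
In this proof we write words in the order of time, so the itinerary of the points of $I_w$ is $w_n\dots w_1$. Let $Y$ be a minimal subshift inside the set of itineraries of points of $\Omega$. Let $\mcll_n$ be its set of words of length $n$, so $\#\mcll_n\le p(n,0)$.

Consider the graph with vertex set $\mcll_n$ in which each word of $\mcll_{n+1}$ is an edge from its prefix to its suffix. It is strongly connected, so each edge lies on a simple cycle, of length at most $\#\mcll_n$. Such a cycle codes a periodic orbit, each point of which lies in a cylinder of length $n+1$ meeting $\Omega$. Since $R$ is Lipschitz, $R\le C\lambda^{-n}$ on this orbit. Its $f$-average is therefore at least $\beta(f)-C\lambda^{-n}$. A linear change of $n$ gives the first assertion.

For the second, put $P(n):=p(n,d^{-n/2})$, which is almost polynomial by Theorem~\ref{thm:main}. We compute sets $V_n$ of words of length $n$ such that
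\begin{equation}\label{eq:induct}
\mcll_n\subset V_n,\qquad\#V_n\le P(n).
\end{equation}
For a large fixed $n_0$, the finite set $V_{n_0}:=\mcll_{n_0}$ is part of the algorithm.

Given $V_n$, form the graph whose edges are the words of length $n+1$ with prefix and suffix in $V_n$. Give each edge a rational weight $\omega$, with denominator $d^n$, within $C_1d^{-n}$ of the values of $f$ on its cylinder. Every cycle codes a periodic orbit, so it has mean weight at most $\beta(f)+C_1d^{-n}$. If the integer $C_1$ is large enough, the cycles of the previous paragraph have mean weight at least $\beta(f)-C_1d^{-n}$. So the largest mean weight $\beta_n$ of a cycle satisfies
\[
|\beta_n-\beta(f)|\le C_1d^{-n}.
\]

Let $V_{n+1}$ be the set of edges lying on a closed path along which
\[
\sum(\omega-\beta_n)\ge-2C_1\,\#V_n\,d^{-n}.
\]
The simple cycles above show that $\mcll_{n+1}\subset V_{n+1}$. The sum is nonpositive on every closed path, so an edge of $V_{n+1}$ lies on a simple cycle with the same property. Along this cycle, the sum of $R$ over the corresponding periodic orbit equals the sum of $\beta(f)-f$, which is at most $4C_1P(n)d^{-n}$. Hence the cylinder of the edge contains a point with
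\[
S_{n+1}R\le4C_1(n+1)P(n)d^{-n}\le d^{-(n+1)/2},
\]
if $n_0$ was chosen large enough. This proves \eqref{eq:induct} for $n+1$.

The weights, the number $\beta_n$ (by Karp's algorithm \cite{Kar78}) and the set $V_{n+1}$ (by a shortest path computation) can all be found in time polynomial in $n$ and $P(n)$. The result follows.
\end{proof}

Irrational Sturmian measures show that no bound better than linear can hold in Theorem~A. Our proof would give a polynomial bound if the right-hand side of \eqref{eq:DS} were linear in $N$. However, $\DS_s$ is superlinear for $s\ge3$ \cite{HS86}, so the following seems to need more than the finite type condition as we have used it.

\medskip
{\bf Question.} In Theorem~A, is the number of cylinders always bounded by a polynomial in $n$? If so, can its degree be chosen independently of $f$?

\end{document}
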